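# A singular point of the Navier–Stokes equations with vanishing lower scaled dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the criteria of Seregin and of Choe, Wolf and Yang, a point is regular when the lower limit of the scaled dissipation is small in terms of its upper limit. We show that the upper limit cannot be removed when scaling-subcritical forces are allowed. We construct a suitable weak solution with exactly one singular point, at which the scaled dissipation decays like a power of the radius along a sequence of radii. Moreover, every divergence-free field is a blow-up limit at this point, modulo constants.

## 1. Introduction

We consider the Navier–Stokes equations
$$
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0\qquad\text{in }\mathbb R^3\times(0,T).\tag{1.1}
$$
For $z=(x,t)$ let $Q(z,r)=B(x,r)\times(t-r^2,t)$.

**Definition 1.** For $1\le q\le2$ put
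$$
E_q(z,r)=r^{2q-5}\iint_{Q(z,r)}|\nabla u|^q .
$$
We write $\overline E_q(z)$ and $\underline E_q(z)$ for its upper and lower limits as $r\to0$, and drop $q$ when $q=2$.

Caffarelli, Kohn and Nirenberg [CKN] proved that $z$ is regular if $\overline E(z)<\epsilon$. Seregin [Se] showed that it suffices to have $\overline E(z)\le M$ and $\underline E(z)<\epsilon(M)$. Choe, Wolf and Yang [CWY] made this quantitative with the criterion $\overline E(z)\underline E(z)<\epsilon$, and gave a version for $9/5\le q<2$.

These results leave open whether $\underline E(z)<\epsilon$ alone implies regularity. A positive answer would bound the dissipation from below at all small scales around each singular point, and the singular set would have parabolic packing dimension at most one. By comparison, the recent bound for its box dimension in [LCR] is $15/13$. There is also evidence for a positive answer: smallness at one scale suffices in cylinders that follow the mollified flow [CV, VY].

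We show that the answer is negative in the following class of forces.

**Definition 2.** A force $f$ is *subcritical* if it satisfies both of these conditions.

- **(F1)** $f=\operatorname{div}F$ with $F\in L^{p_0}(0,T;L^{q_0}(\mathbb R^3))$ and $2/p_0+3/q_0<2$.
- **(F2)** For some $\delta>0$, we have $\iint_{Q(z,r)}|f|^{3/2}\le Cr^{1/2+\delta}$ for all $z$ and $r$.

Both norms tend to zero when one zooms in. Condition (F1) is invariant under Galilean transformations, and it puts the Stokes flow driven by $f$ in a Ladyzhenskaya–Prodi–Serrin class. For partial regularity under Morrey conditions such as (F2), see [Ku].

Our main result is the following.

**Theorem 1.** *There exist $T,\delta>0$, a point $z=(x_0,T)$, a subcritical force $f$, and a suitable weak solution $(u,p)$ of (1.1), with bounded support and zero initial data, such that:*

1. *$u$, $p$ and $f$ are $C^\infty$ on $(\mathbb R^3\times[0,T])\setminus\{z\}$.*
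2. *$\liminf_{r\to0}r^{-\delta}E(z,r)=0$. In particular, $\underline E_q(z)=0$ for $1\le q\le2$.*
3. *The point $z$ is singular. More precisely, $\limsup_{r\to0}r^{-4}\iint_{Q(z,r)}|u|=\infty$ and $\overline E_q(z)=\infty$ for $1\le q\le 2$.*
4. *For every smooth divergence-free field $a$ on $\mathbb R^3$ there are $x_j\to x_0$, $s_j\to0$ and $c_j\in\mathbb R^3$ such that $s_j\big(u(x_j+s_j\,\cdot\,,T)-c_j\big)\to a$ locally uniformly.*

By (3) and Hölder's inequality, $u$ belongs to no Ladyzhenskaya–Prodi–Serrin class near $z$. After scaling, the solution fits into any bounded domain.

The same class of forces does admit a criterion that involves both limits. This is a simple variant of [CWY], which we include for comparison.

**Theorem 2.** *There is an absolute $\epsilon>0$ with the following property. If $(u,p)$ is a suitable weak solution whose force satisfies (F2), and $(1+\overline E(z))^5\underline E(z)<\epsilon$, then $E(z,r)\to0$ and $r^{-2}\iint_{Q(z,r)}|u|^3\to0$ as $r\to 0$.*

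**Remark.** Our force is not shown to lie in $L^r$ with $r>5/2$, the class used in [CKN, CWY]. We do not settle the question in that class, or for $f=0$. Theorem 1 does rule out any proof of a liminf criterion that is stable under subcritical forcing.

The proof starts from OpenAI's forced blow-up solution $U$ [OA], which we use only through Theorem 3 below. Outside its core, $U$ is a fast and centrifugally unstable swirl. We create a much smaller copy of $U$ inside this swirl. The copy is swept through a fixed cylinder so quickly that it dissipates almost nothing there. We then repeat the process inside the copy.

Rescaled copies of $U$ were inserted into smooth flows in [CCN]. However, the rescaled force of a copy has critical size, so it cannot be used infinitely often here. Our main task is to make the flow itself create the copy. This takes three steps.

- The swirl amplifies a shear flow that is nearly at rest close to one plane (Section 3).
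- Pulses in the shear produce a strong potential strain near that plane, and then switch it off (Sections 4 and 5).
- The strain turns a small force into arbitrary prescribed data (Section 6).

Several ingredients come from elsewhere. The pulses are the waves of Kelvin and Orr [Or, CC]. Realizing a stress by oscillations is the basic device of convex integration [DS], and shear-amplified pulses are used for this purpose in [OA]. The transient strain is in the spirit of Coron's return method [Co]. Nested amplification appears in [CM], and forced flows depending on two variables appear in [BD].

## 2. Preliminaries

A *suitable weak solution* is a distributional solution with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p,f\in L^{3/2}$ that satisfies the local energy inequality.

We use the blow-up theorem in the form proved by Lei and Ren [LR1], [LR2, Theorem 1.1 and §1.1(vi)], with time shifted by one. Here $\varrho=(x_1^2+x_2^2)^{1/2}$.

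**Theorem 3** ([OA]). *There exist $h\in(0,1/200)$, $c>0$, a closed ball $K$ centered at $0$, a smooth positive function $\mathcal K$ on $[0,\infty)$, and a smooth solution $(U,P)$ of (1.1) on $\mathbb R^3\times[-1,0)$ with force $G\in C_c^\infty(\mathbb R^4)$, with the following properties. The pair $(U,P)$ is supported in $K$ and vanishes near $t=-1$. We have $U\in L^\infty_tL^2_x\cap L^2_tH^1_x$, and*
$$
U=\varrho^{-1-h}\mathcal K(-t/\varrho^2)\,e_\theta\qquad\text{if }|x_3|\le\varrho\le c,\quad -c\varrho^2\le t<0.\tag{2.1}
$$

For small $c$, the region in (2.1) lies in the "heat exterior" of [LR2], because the similarity scale there is $O(|t|^{1/2}+|x_3|^{1/(1-h)})$.

**Lemma 4.** *We have $\int_{-1}^0\|U\|_\infty dt<\infty$. For every small $\tau>0$ there is $t\in(-2\tau,0)$ such that $\|\nabla^kU(t)\|_\infty\le C_k\tau^{-k-1}$ for all $k\ge0$.*

*Proof.* The first claim is the estimate of [FGT]. Indeed, $y=1+\|\nabla U\|_2^2$ satisfies $y'+\|\nabla^2U\|_2^2\le Cy^3$, so $y^{-2}\|\nabla^2U\|_2^2$ is integrable. Also
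$$\|U\|_\infty\le Cy^{1/4}\|\nabla^2U\|_2^{1/2}\le C(y^{-2}\|\nabla^2U\|_2^2+y).$$
Now choose $t'\in(-2\tau,-\tau)$ with $\|U(t')\|_\infty\le C/\tau$. The local theory of bounded mild solutions gives the derivative bounds at $t'+c\tau^2$. ∎

**Residuals.** A *perturbation* is a pair $(w,\pi)$ that is smooth in $x$ and piecewise smooth in $t$, where $w$ is divergence free, continuous in $t$, and initially zero. We usually omit $\pi$. Its residual on a divergence-free background $b$ is
$$
\mathcal R_b(w)=\partial_tw-\Delta w+(b\cdot\nabla)w+(w\cdot\nabla)b+(w\cdot\nabla)w+\nabla\pi .
$$
This is the force that must be added to pass from $b$ to $b+w$. We have
$$
\begin{aligned}
\mathcal R_b(w_1+w_2)&=\mathcal R_b(w_1)+\mathcal R_{b+w_1}(w_2),\\
\mathcal R_{b+b'}(w)&=\mathcal R_b(w)+\operatorname{div}(b'\otimes w+w\otimes b').
\end{aligned}\tag{2.2}
$$
Let $\|g\|_*=\sup\{\int g\cdot\phi:\phi\in C_c^\infty,\ \|\nabla\phi\|_1\le1\}$. Then
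$$
\|\operatorname{div}F\|_*\le\|F\|_\infty,\qquad \|g\|_*\le C\|g\|_3,\qquad \|g\|_*\le\sup\int|g|\,dx_j\quad(j=1,2,3).\tag{2.3}
$$
The *cost* of a residual $g$, or of the perturbation producing it, is $\int\|g(t)\|_*dt$. It is invariant under the Navier–Stokes scaling and under time-dependent translations.

**Notation.** All constructions depend on a large number $\lambda$ with $\log\lambda\in\mathbb N$. A perturbation is *tame* if it is supported in $|x|+|t|\le\lambda^C$, and each of $\nabla^kw$, $\nabla^k\partial_tw$, $\nabla^k\pi$ is bounded by a power of $\lambda$.

We also use a parameter $\varkappa\in[0,1]$. A function of $(x,t,\varkappa)$ is *rapidly decreasing* if each of its derivatives in $(x,\varkappa)$, multiplied by any power of $\langle x_3\rangle=1+|x_3|$, is bounded by a power of $\lambda$. We call $x_1,x_2$ the horizontal variables.

**Lemma 5** (localization). *On a time interval of length $O(\log\lambda)$ containing $0$, let $b=\mathsf A(t)x+b'(x_3,t)$. Here $\mathsf A$ is a bounded traceless matrix acting only in the horizontal variables, and $b'$ is horizontal with $|b'|+|\partial_3b'|\le\lambda^C\langle x_3\rangle^C$.*

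*Let $(w,\pi)$, with $w=\operatorname{curl}\Psi$, be perturbations depending on $\varkappa$, and suppose $\mathcal R_b(w)=\operatorname{div}F$. Assume that $\Psi$ is continuous in $t$, and that $\Psi,\partial_t\Psi,\pi,F$ are rapidly decreasing and vanish for $\varkappa=0$. If $\mathsf A\ne0$, assume that they are independent of $x_1,x_2$.*

*Then there is a tame perturbation that equals $(w,\pi)|_{\varkappa=1}$ for $|x|\le1$ and has cost at most $\int\sup_{x,\varkappa}|F|\,dt+\lambda^{-1}$.*

*Proof.* Let $H$ be a large power of $\lambda$, and let $\chi$ be a cutoff equal to one on $[-1,1]$. Solve
$$(\partial_t+\mathsf Ax\cdot\nabla)\varkappa=0,\qquad \varkappa(x,0)=\chi(x_1/H)\chi(x_2/H).$$
The flow of $\mathsf Ax$ is bounded by a power of $\lambda$. Hence the spatial derivatives of $\varkappa$ are $O(\lambda^CH^{-1})$, and so is $(\partial_t+\mathsf Ax\cdot\nabla)\nabla\varkappa=-\mathsf A^T\nabla\varkappa$.

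Substitute $\varkappa(x,t)$ for the parameter in $\Psi,\pi,F$. Take the velocity $\operatorname{curl}(\chi(x_3/H)\Psi)$ and the pressure $\chi(x_3/H)\pi$. Their residual differs from $\operatorname{div}F$ by terms that contain a spatial derivative of $\varkappa$ or are supported in $|x_3|\ge H$. These terms are $O(\lambda^CH^{-1}\langle x_3\rangle^{-2})$, with $C$ independent of $H$. Apply the last inequality in (2.3) and take $H$ large. ∎

## 3. Shear flows generated by a swirl

Let
$$\mathsf Jx=(-x_2,x_1,0),\qquad \mathsf A_0x=(-x_2,-(1+h)x_1,0).$$
The matrix $\mathsf A_0$ is the gradient at $e_1$ of the swirl $\varrho^{-2-h}\mathsf Jx$. Since $(\mathsf A_0+\mathsf J)x=(-2x_2,-hx_1,0)$, there is a horizontal unit vector $e_*$ with $(\mathsf A_0+\mathsf J)e_*=-\varsigma e_*$, where $\varsigma=\sqrt{2h}$.

Let $\mathsf O(t)$ be the rotation about $e_3$ through the angle $t+\varphi_0$, with $\varphi_0$ chosen so that $\mathsf O(0)e_*=e_1$. From now on,
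$$
\mathsf A(t)=\mathsf O(t)\mathsf A_0\mathsf O(t)^T.
$$
The vector $e(t)=e^{\varsigma t}\mathsf O(t)e_*$ satisfies $\dot e+\mathsf Ae=0$.

For an odd integer $N$, let $P_N(x_3,t)=e^{t\partial_3^2}x_3^N$ be the heat polynomial. The shear flow $MP_Ne_1$ solves the unforced equations for every constant $M$.

**Lemma 6.** *Let $M$ and $\ell^{-1}$ lie between $1$ and a fixed power of $\lambda$. There is a tame perturbation $w$ of $\mathsf A(t)x$ on $t\le1$, of cost at most $2\lambda^{-1}$, such that $b=\mathsf Ax+w$ satisfies*
$$
|\ell\, b(\ell x,\ell^2t)-MP_Ne_1|\le C\ell M\Lambda_1^{N+1}\qquad\text{for }|x|+|t|\le\Lambda_1,\quad 1\le\Lambda_1\le\ell^{-1}.
$$

*Proof.* Choose a real Schwartz function $\varphi$ with $\varphi(0)=1$ whose Fourier transform has compact support in $\{0<\xi^2<\varsigma/2\}$. Let $\Phi(x_3,t)$, $t\in\mathbb R$, solve the heat equation with $\Phi(x_3,0)=x_3^N\varphi(x_3)$. It has a Schwartz primitive $\Phi_1$ in $x_3$, and $|\Phi_1|\le Ce^{\varsigma|t|/2}$.

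Let $\zeta$ increase from $0$ to $1$ on $[-t_0,1-t_0]$, and set
$$
w=\varkappa M\ell^{-N-1}\zeta(t)\Phi\, e(t)=\operatorname{curl}\big(\varkappa M\ell^{-N-1}\zeta\,\Phi_1\,e\times e_3\big).
$$
Both $(w\cdot\nabla)w$ and $(\mathsf Ax\cdot\nabla)w$ vanish. Hence the residual is $\partial_3(\varkappa M\ell^{-N-1}\zeta'\Phi_1e)$. The field in parentheses is $O(M\ell^{-N-1}e^{-\varsigma t_0/2})$. Take $t_0=C\log\lambda$ with $C$ large and apply Lemma 5. The stated estimate follows from Taylor's formula at the origin. ∎

## 4. Pulses in a shear flow

We fix the parameters
$$
s=\lceil\lambda\rceil^{-\nu},\qquad L=s^{-28},\qquad M=s^{-N/2}.
$$
Here $N$ is a large odd absolute constant, and $\nu$ is a large integer chosen after $N$. We use two kinds of inequalities.

- $X\lesssim Y$ means $X\le\lambda^CY$ for large $\lambda$. The exponent $C$ may depend on $N$ and on the number of derivatives involved, but not on $\nu$.
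- $X\preceq Y$ means $X\lesssim s^{-C_0}Y$ with an absolute exponent $C_0$.

Thus a loss in $\lesssim$ is absorbed by a positive power of $s$, and a loss in $\preceq$ is absorbed by a negative power of $M$. We shall need only finitely many such absorptions.

Write $y=(x_2,x_3)$, and let $\partial^k$ denote any derivative of order $k$ in $(y,\varkappa)$. Let $Z=\{1/2\le|x_3|\le3\}$. For a tensor $R$, we write $R_\perp$ for its $2\times2$ block in the $y$ directions. "Periodic" means $2\pi$-periodic in $x_2$.

**Lemma 7** (pulses). *Let $\theta$, $\Xi-x_2$ and a symmetric $2\times2$ tensor $\Gamma$ be smooth periodic functions of $(y,\varkappa)$. Suppose that $\Gamma$ is supported in $1\le|x_3|\le2$ and that, on $Z$,*
$$
|\partial^k\theta|+|\partial^{k+1}\Xi|\lesssim1,\qquad |\det(\nabla\Xi,\nabla\theta)|\gtrsim1,\qquad |\partial^k\Gamma|\lesssim s^{-3}.
$$
*Let $I$ be a time interval of length $12L^{10}/M$.*

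*Then there are a perturbation $(W,\pi)$ with $W=\operatorname{curl}\Psi$, a periodic symmetric tensor $R(y,t)$, and a tensor $F$, such that*
$$
\mathcal R_{M\theta e_1}(W)=\operatorname{div}(R+F),\qquad |W|\preceq M^{1/2},\qquad |\partial^kR|\preceq M,\qquad \int\sup_{x,\varkappa}|F|\,dt\lesssim s^{11/2},
$$
*and $\int R_\perp dt-\varkappa^2\Gamma$ is a scalar function times the identity. The fields $\Psi,\partial_t\Psi,\pi,R,F$ are supported in $Z\times I$, are rapidly decreasing, and vanish for $\varkappa=0$.*

*Proof.* We use three waves, indexed by $j=0,\pm1$. Put
$$
L_{\pm1}=L,\qquad L_0=L^5,\qquad \alpha=L_j^{-7/4},\qquad\gamma=\alpha M^{1/2}.
$$
Let $\zeta(\tau)$ equal one on $[-L_j,L_j^2]$, be supported in $[-2L_j,2L_j^2]$, and be monotone on the two transition intervals. For each wave set $\tau=M(t-t^{(j)})$. We choose the times $t^{(j)}$ so that the three supports are disjoint and lie in $I$.

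*Step 1: phase and polarization.* Let $S=|\nabla\theta|$ and $n=\nabla\theta/S$. Let $n'$ be the unit vector in the $y$ plane with $n'\perp n$ and $n'\cdot\nabla\Xi>0$. Both $S$ and $n'\cdot\nabla\Xi$ are $\gtrsim1$. The phase
$$\phi=\gamma(x_1-\tau\theta+j\Xi)$$
satisfies $(\partial_t+M\theta\partial_1)\phi=0$ and $\nabla\phi=\gamma\mathbf k$, where
$$
\mathbf k=e_1-\xi n+\beta n',\qquad \xi=S\tau-jn\cdot\nabla\Xi,\qquad\beta=jn'\cdot\nabla\Xi.
$$
Define $a=a_1e_1+a_nn+a_{n'}n'$ and $D$ by
$$
a_n=|\mathbf k|^{-2},\qquad a_{n'}=2\beta\int_{-\infty}^\xi\frac{dr}{(1+\beta^2+r^2)^2},\qquad a_1=\xi a_n-\beta a_{n'},
$$
$$
D=\exp\Big(-\alpha^2\int_0^\tau|\mathbf k|^2d\tau'\Big).
$$
Direct differentiation gives
$$
a\cdot\mathbf k=0,\qquad \partial_\tau a+Sa_ne_1=2Sa_n\mathbf k/|\mathbf k|^2.\tag{4.1}
$$
We have $\langle\tau\rangle\lesssim|\mathbf k|\lesssim\langle\tau\rangle$ and $\big|\partial^k|\mathbf k|^2\big|\lesssim|\mathbf k|^2$. Since $\alpha^2L_j^3=L_j^{-1/2}$, the following bounds hold on the support of $\zeta$:
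$$
\begin{gathered}
|\partial^ka|+|\partial^kD|\lesssim1,\qquad|\partial^ka_n|\lesssim\langle\tau\rangle^{-2},\\
\tfrac12\le D\le2\ \text{ for }|\tau|\le2L_j,\qquad D\le e^{-L_j}\ \text{ for }\tau\ge L_j^2,\\
|a|\lesssim L_j^{-1}\ \text{ for }\tau\le-L_j .
\end{gathered}\tag{4.2}
$$
For $j=\pm1$, the function $a_{n'}$ has the sign of $j$, and $|a_{n'}|\gtrsim1$ when $\tau\ge0$. For $j=0$ it vanishes.

*Step 2: matching the stress.* Let $\Sigma^j=\frac12\int\zeta^2D^2a\otimes a\,d\tau$. By Step 1,
$$
\Sigma^0_{nn}\gtrsim1,\qquad\Sigma^0_{nn'}=\Sigma^0_{n'n'}=0,\qquad \pm\Sigma^{\pm}_{nn'}\gtrsim1,\qquad\Sigma^{\pm}_{n'n'}\gtrsim L.
$$
All derivatives of $\Sigma^j_{nn}$ and $\Sigma^j_{nn'}$ are $\lesssim1$, and those of $\Sigma^\pm_{n'n'}$ are $\lesssim L^2$.

Take a constant $\Gamma_*\ge s^{-3}+2\|\Gamma\|_\infty$ with $\Gamma_*\lesssim s^{-3}$, and set
$$
c_+=\frac{\Gamma_*+\Gamma_{nn'}}{\Sigma^+_{nn'}},\qquad c_-=-\frac{\Gamma_*}{\Sigma^-_{nn'}},\qquad
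c_0=\frac{\Gamma_{nn}-\Gamma_{n'n'}+\sum_\pm c_\pm(\Sigma^\pm_{n'n'}-\Sigma^\pm_{nn})}{\Sigma^0_{nn}} .
$$
Then $c_j\ge1$, $|\partial^kc_\pm|\lesssim s^{-3}$ and $|\partial^kc_0|\lesssim s^{-3}L^2$. The tensor $\sum_jc_j\Sigma^j_\perp-\Gamma$ has equal diagonal entries and zero off-diagonal entries.

Let $\chi(x_3)$ be supported in $Z$ and equal to one for $1\le|x_3|\le2$. Define
$$
A=\varkappa\chi\,(Mc_j)^{1/2}Da,\qquad R=\tfrac12\sum_j\zeta^2A\otimes A .
$$
Since $dt=d\tau/M$, the assertions about $R$ follow.

*Step 3: the residual.* For each wave take
$$
\Psi=-\zeta\frac{\mathbf k\times A}{\gamma|\mathbf k|^2}\sin\phi,\qquad \pi=-\frac{2MS\zeta A_n}{\gamma|\mathbf k|^2}\sin\phi .
$$
Then $W=\zeta A\cos\phi+A'\sin\phi$. The amplitude $A'$ and its derivatives of order at most two in $(y,\tau)$ are $\preceq1$.

Call a term *negligible* if it is the divergence of a tensor of size $\preceq M^{1/2}$. Since $|I|\preceq M^{-1}$, such terms contribute $\preceq M^{-1/2}$ to $\int\sup|F|\,dt$. If $g$ is independent of $x_1$ and $|g|\preceq M$, then
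$$g\cos l\phi=\partial_1\Big(\frac{g\sin l\phi}{l\gamma}\Big),\qquad l=1,2,$$
is negligible, and so is $g\sin l\phi$.

By (4.1) and $\gamma^2=M\alpha^2$, the leading linear terms cancel, except for the derivative of $\zeta$. All other linear terms have the form just described. Therefore
$$
(\partial_t+M\theta\partial_1-\Delta)W+M(W\cdot\nabla\theta)e_1+\nabla\pi=M\zeta'A\cos\phi+\text{negligible terms}.
$$
Next, $W\otimes W=\frac12\zeta^2A\otimes A\,(1+\cos2\phi)$ up to a tensor of size $\preceq M^{1/2}$. The first part is $R$. Since $A\cdot\mathbf k=0$, the divergence of the second part is $\frac12\zeta^2\operatorname{div}(A\otimes A)\cos2\phi$, which is negligible.

Finally, up to negligible terms,
$$
M\zeta'A\cos\phi=\operatorname{div}\Big(M\zeta'\frac{A\otimes\mathbf k}{\gamma|\mathbf k|^2}\sin\phi\Big).
$$
By (4.2), the time integral of the supremum of this tensor is at most
$$
\int|\zeta'|\sup\frac{c_j^{1/2}D|a|}{\alpha|\mathbf k|}\,d\tau\lesssim\sup c_j^{1/2}\,L_j^{-1/4}\lesssim s^{-3/2}L^{-1/4}=s^{11/2}.
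$$
The three waves have disjoint time supports, so their residuals add. Taking $N$ large absorbs the negligible terms. ∎

## 5. A transient strain

Put $t_i=is^7$ for $1\le i\le i_*$, where $i_*=1+3s^{-4}\log\lambda$. Define
$$
\sigma(t)=\begin{cases}-s^{-3},&t_1\le t<t_1+2s^3\log\lambda,\\ \ \ s^{-3},&t_1+2s^3\log\lambda\le t<t_{i_*},\\ \ \ 0,&\text{otherwise,}\end{cases}
\qquad \mathsf B(t)=\sigma(t)\operatorname{diag}(0,1,-1).
$$
The function $\sigma$ is constant on each interval $[t_i,t_{i+1})$.

**Lemma 8.** *There is a tame perturbation $w$ of $MP_Ne_1$ on $0\le t\le s^2$, of cost at most $2\lambda^{-1}$, such that $\bar u=MP_Ne_1+w$ satisfies*
$$
\int_0^{t_{i_*}}\sup_{|x|\le2s^{3/4}}|\bar u-\mathsf B(t)x|\,dt\lesssim s^{9/4},
$$
*and $|\bar u|\le1$ for $|x|\le2s^{3/4}$ and $t\ge t_{i_*}$.*

*Proof.* We construct a family depending on $\varkappa$ and then apply Lemma 5.

Let $\mathbb P$ be the Leray projection in $y\in\mathbb T\times\mathbb R$. Suppose that a tensor $\Gamma$ is supported in $|x_3|\le3$. Expanding in Fourier series in $x_2$, we see that the stream function of $\mathbb P\operatorname{div}\Gamma$ and the associated pressure decay like $e^{-|x_3|}$. So do all their derivatives, with bounds in terms of finitely many derivatives of $\Gamma$.

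*Step 1: a cross flow with jumps.* Let $g$ be smooth, odd, supported in $[-2,2]$, and equal to $\sinh$ on $[-1,1]$. Let
$$\psi=g(x_3)\sin x_2,\qquad V=(\partial_3\psi,-\partial_2\psi).$$
Then $V=(x_2,-x_3)+O(|y|^3)$ near the origin. With $\tilde\sigma=\varkappa^2\sigma$, set
$$
v_0=\tilde\sigma V-(t-t_i)\,\mathbb P\big(\tilde\sigma^2V\cdot\nabla V-\tilde\sigma\Delta V\big)\qquad\text{for }t_i\le t<t_{i+1},
$$
and $v_0=0$ outside $[t_1,t_{i_*})$.

We have $|\partial^k(v_0-\tilde\sigma V)|\le C_kse^{-|x_3|}$. Between the times $t_i$, the planar Navier–Stokes residual of $v_0$, with a suitable pressure, is therefore the divergence of a tensor of size $O(s^{-2})$. Its total cost is $O(s\log\lambda)$.

The vorticities of $V$, $\Delta V$ and $\mathbb P(V\cdot\nabla V)$ have the form $q(x_3)\sin lx_2$, where $l\in\{1,2\}$ and $q$ is odd and supported in $1\le|x_3|\le2$. In particular, the line $x_3=0$ is invariant under $v_0$.

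Consider a symmetric tensor with
$$\Gamma_{22}=0,\qquad \Gamma_{23}=g_1(x_3)\sin lx_2,\qquad \Gamma_{33}=g_2(x_3)\cos lx_2.$$
The vorticity of its divergence is $-(g_1''+l^2g_1+lg_2')\sin lx_2$. We can match any $q$ as above with $g_1,g_2$ supported in $1\le|x_3|\le2$: prescribe the integral of $g_1$ on each of the two intervals, and then integrate to find $g_2$. Consequently,
$$
v_0(t_i+)-v_0(t_i-)=-\varkappa^2\,\mathbb P\operatorname{div}\Gamma_i,\tag{5.1}
$$
where $\Gamma_i$ satisfies the assumptions of Lemma 7.

*Step 2: transport of the shear.* Let $\mathcal L=\partial_t+v_0\cdot\nabla$ and $d=\min\{1,|x_3|+s\}$. For $k,m\ge0$ and $l\in\mathbb Z$ put
$$
\|\theta\|_{k,m,l}=\sum_{i\le k}\sup\ \langle x_3\rangle^l\,d^{-(m-i)_+}|\partial^i\theta| .
$$
Since $\int\|v_0\|_{C^k}dt\le C_k\log\lambda$, the derivatives of the flow of $v_0$ and of its inverse are $\lesssim1$. The flow changes $d$ and $\langle x_3\rangle$ by factors $\lesssim1$, because $x_3=0$ is invariant. Thus transport is bounded in these norms, up to $\lesssim$.

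Given initial data $\theta_{\rm in}$ and a source $q$, solve
$$
\mathcal L\theta_0=q,\quad\theta_0(0)=\theta_{\rm in};\qquad \mathcal L\theta_j=\Delta\theta_{j-1},\quad\theta_j(0)=0\quad(1\le j\le N).
$$
We call $\theta=\sum_j\theta_j$ the *series solution*. It satisfies $(\mathcal L-\Delta)\theta=q-\Delta\theta_N$.

Let $\mathcal N_{k,m,l}=\|\theta_{\rm in}\|_{k,m,l}+\int\|q\|_{k,m,l}\,dt$. Since $t\le s^2\le d^2$, induction on $j$ gives
$$
\|\theta_j\|_{k,m,l}\lesssim\mathcal N_{k+2j,m,l},\qquad\|\theta_j\|_{k,0,l}\lesssim s^{2j}\mathcal N_{k+2j,0,l}.\tag{5.2}
$$

From now on, $\theta$ is the series solution with $\theta_{\rm in}=x_3^N$ and $q=0$. Then $\|\theta\|_{k,N,-N}\lesssim1$. The polynomials $p_j=t^j\partial_3^{2j}x_3^N/j!$ have sum $P_N$, and $p_N=0$. Moreover,
$$
\mathcal L(\theta_j-p_j)=\Delta(\theta_{j-1}-p_{j-1})-\operatorname{div}(p_jv_0),
$$
with the first term on the right absent when $j=0$. Hence $\theta-P_N$ is rapidly decreasing, has zero integral over $\mathbb T\times\mathbb R$, and vanishes for $\varkappa=0$. Also $\|\theta_N\|_{k,0,l}\lesssim s^{2N}$ for every $l$.

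Let $(\Xi,Y)$ be the Lagrangian labels of $v_0$, equal to $(x_2,x_3)$ at $t=0$. Then $\theta_0=Y^N$, so on $Z$ we have
$$\det(\nabla\Xi,\nabla\theta_0)=NY^{N-1}\gtrsim1.$$
By (5.2), $|\nabla(\theta-\theta_0)|\lesssim s^2$ on $Z$. Thus $\theta$ and $\Xi$ satisfy the assumptions of Lemma 7 at every time.

*Step 3: removing the jumps.* Apply Lemma 7 to $\theta(t_i),\Xi(t_i),\Gamma_i$ on
$$I_i=[t_i-12L^{10}/M,\ t_i].$$
These intervals are disjoint and lie in $t>0$ when $N$ is large. Let $W$ and $R$ be the sums of the resulting fields. Put
$$
v_c(t)=-\mathbb P\operatorname{div}\int_{\inf I_i}^tR_\perp\,dt'\qquad\text{for }t\in I_i\setminus\{t_i\},
$$
and $v_c=0$ otherwise. By (5.1), $v=v_0+v_c$ is continuous in time. We have $|\partial^kv_c|\preceq e^{-|x_3|}$, and $v_c$ vanishes outside a set of times of measure $\preceq M^{-1}$.

Let $\theta'$ be the series solution with zero data and source
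$$
q=-Mv_c\cdot\nabla\theta-(\operatorname{div}R)_1 .
$$
This source is a divergence, and $\int\|q\|_{k,N-1,l}\,dt\preceq1$. Hence $\theta'$ is rapidly decreasing, has zero integral, and satisfies
$$
\|\theta'\|_{k,N-1,l}\preceq1,\qquad\|\theta_N'\|_{k,0,l}\preceq s^{2N}.
$$

*Step 4: the residual.* Take the total velocity
$$
(M\theta+\theta')e_1+(0,v)+W .
$$
On $Z\times I_i$, its non-oscillating part differs from $M\theta(t_i)e_1$ by $\preceq1$, because $|\partial_t\theta|\lesssim s^{-3}$ on $Z$. By (2.2), we may therefore use Lemma 7 with an additional error tensor of size $\preceq M^{1/2}$ on each $I_i$.

The first component of $\operatorname{div}R$ is cancelled by the equation for $\theta'$. Its other two components are cancelled by $\partial_tv_c$ and a pressure. What remains is $\operatorname{div}F$, where $F$ has the following parts.

| Part of $F$ | Time integral of its supremum |
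|---|---|
| The error of $v_0$ in Step 1 | $\lesssim s$ |
| The errors of Lemma 7, summed over $i$ | $\lesssim s^{-4}s^{11/2}$ |
| The additional wave errors | $\preceq M^{-1/2}$ |
| $v_c\otimes v+v_0\otimes v_c-\nabla v_c$ and $\theta'v_c$ | $\preceq M^{-1}$ |
| $M\nabla\theta_N+\nabla\theta'_N$ | $\preceq Ms^{2N}$ |

Choosing $N$ and then $\nu$ large, we get $\int\sup|F|\,dt\le\lambda^{-1}$.

The perturbation has a rapidly decreasing vector potential. For $v$ and $W$ this is clear. The scalar $\tilde w=M(\theta-P_N)+\theta'$ has zero integral, so $\tilde w=\partial_2\Psi_3-\partial_3\Psi_2$. Here $\Psi_3$ is the mean-zero primitive in $x_2$ of its oscillating part, and $-\Psi_2$ is the decaying primitive in $x_3$ of its $x_2$-average. Everything vanishes for $\varkappa=0$. We may thus apply Lemma 5.

*Step 5: the flow near the origin.* For $\varkappa=1$ and $|x|\le2s^{3/4}$ we have $W=0$ and
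$$|M\theta+\theta'|\preceq Ms^{3(N-1)/4}=s^{(N-3)/4}.$$
Hence $|M\theta+\theta'|\le1$ there when $N$ is large. Furthermore,
$$|v_0-\sigma(x_2,-x_3)|\le Cs^{-3}s^{9/4},\qquad \int\|v_c\|_\infty dt\preceq M^{-1},\qquad t_{i_*}\lesssim s^3.$$
Finally, $v=0$ for $t\ge t_{i_*}$. Both assertions follow. ∎

## 6. Creation of a singular solution

We first show that the strain converts a small force into arbitrary data.

**Lemma 9.** *Let $a$ be divergence free and supported in a fixed ball, with $\|a\|_\infty\le C\lambda^{1/2}$ and $\|\nabla^ka\|_\infty\lesssim1$. There is a tame perturbation $w$ of $\mathsf B(t)x$ on $[t_1,t_{i_*}]$, of cost $O(\lambda^{-1/2})$, such that*
$$
w(x,t_{i_*})=s^{-1}a(x/s),\qquad|w|\lesssim s^{-1},\qquad\operatorname{supp}(w,\pi)\subset\{|x|\le2s^{3/4}\}.
$$

*Proof.* Use $s$ as the unit of length and $s^2$ as the unit of time. Then $|\mathsf B|\le Cs^{-1}$, and the time interval has length $3s\log\lambda$. The flow of $\mathsf Bx$ that equals the identity at the final time is
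$$\mathsf F=\operatorname{diag}(1,e^\omega,e^{-\omega}).$$
Here $\omega(t)$ decreases from $\log\lambda$ to $-\log\lambda$ and then increases to $0$.

Let $\zeta_1(t)$ increase from $0$ to $1$ while $\omega\ge\log\lambda-1$. Let $\zeta_2(t)$ do so while $\omega\le1-\log\lambda$. We take $|\zeta_i'|\le Cs^{-1}$. Set
$$
m_0=(\zeta_1a_1,\zeta_1a_2,\zeta_2a_3),\qquad m(x,t)=\mathsf F^{-1}m_0(\mathsf F^{-1}x,t),
$$
$$
\Psi=\operatorname{curl}(-\Delta)^{-1}m,\qquad\varphi=\Delta^{-1}\operatorname{div}m,\qquad\pi=(\partial_t+\mathsf Bx\cdot\nabla)\varphi.
$$
Then $\operatorname{curl}\Psi=m-\nabla\varphi$. Since $\mathsf B$ is symmetric,
$$
(\partial_t+\mathsf Bx\cdot\nabla+\mathsf B)\operatorname{curl}\Psi+\nabla\pi=\mathsf F^{-1}(\partial_tm_0)(\mathsf F^{-1}x,t).\tag{6.1}
$$
When $\zeta_1'\neq0$, the right side is supported in $|x_3|\le C/\lambda$ and is bounded by $C|\zeta_1'|\|a\|_\infty$. When $\zeta_2'\ne0$, it is supported in $|x_2|\le C/\lambda$ and is bounded by $C|\zeta_2'|\|a\|_\infty$. By (2.3), its cost is at most $C\|a\|_\infty/\lambda$.

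The field $m$ is supported in $|x|\le C\lambda$, so
$$
|\nabla^k\Psi|+s|\nabla^k\partial_t\Psi|+s|\nabla^k\pi|\lesssim\langle x\rangle^{-2-k}.
$$
Let $\chi$ be a cutoff between the radii $s^{-1/4}$ and $2s^{-1/4}$. At the final time $\operatorname{curl}\Psi=a$, so $\operatorname{curl}(\chi\Psi)=a+a'$ with $a'=\nabla\chi\times\Psi$. Take
$$w=\operatorname{curl}(\chi\Psi)-\zeta_2a'$$
with pressure $\chi\pi$. Its final value is $a$.

The new errors in (6.1) are supported in the annulus of the cutoff and are $\lesssim s^{-1}s^{3/4}$. By (2.3) their cost is $\lesssim s^{1/2}$. The remaining term $\operatorname{div}(w\otimes w-\nabla w)$ has cost $\lesssim s$. ∎

Let $U^*=U+a^*$, where $a^*\in C_c^\infty$ is a time-independent divergence-free field whose support is disjoint from $K$. Then $(U^*,P)$ solves (1.1) with a bounded force $G^*$ of bounded support.

**Proposition 10.** *There is $C_*$, independent of $a^*$, such that the following holds for all large $\lambda$, with $\Lambda=\lambda^{C_*}$. There are times $t_\sharp<t_*$ in $(0,1)$, a scale $s_*\le\lambda^{-1}$, and a smooth perturbation $(w,\pi)$ of $\mathsf A(t)x$ on $t<t_*$, supported in $|x|+|t|\le\Lambda$, with these properties.*

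**(a)** *We have $w=w^\flat+w^\sharp$, where*
$$
w^\sharp=\mathbf 1_{\{t\ge t_\sharp\}}\,s_*^{-1}U^*\big(x/s_*,(t-t_*)/s_*^2\big),\qquad |w^\flat|+|\nabla w^\flat|\le\Lambda,
$$
*and $w^\flat$ is smooth on $\mathbb R^3\times[t_\sharp,t_*]$.*

**(b)** *The cost of $w$ is $O(\lambda^{-1/2})$, and*
$$
\|w\|_{L^1_tL^\infty_x}+\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tH^1_x}+\|\mathcal R_{\mathsf Ax}(w)\|_{L^2_{t,x}}\le\Lambda .
$$

**(c)** *We have $s_*|\mathsf Ax+w^\flat|\le\lambda^{-1}$ for $|x|\le\lambda s_*$ and $t_\sharp\le t<t_*$.*

*Proof.* We first work on the background $MP_Ne_1$ and add the perturbation of Lemma 8, which gives the flow $\bar u$.

By Lemma 4 there is $\tau_1\in(0,2\lambda^{-1/2})$ such that $a=U^*(\cdot,-\tau_1)$ satisfies the assumptions of Lemma 9. Add the perturbation of that lemma on $[t_1,t_{i_*}]$. By (2.2), replacing its background $\mathsf Bx$ by $\bar u$ costs $\lesssim s^{9/4}s^{-1}$.

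For $t_{i_*}\le t<t_{\rm end}:=t_{i_*}+\tau_1s^2$, continue this last perturbation by
$$s^{-1}U^*\big(x/s,(t-t_{\rm end})/s^2\big),$$
with the rescaled pressure $P$. The rescaled force $G^*$ costs $O(\tau_1)$. Since $|\bar u|\le1$ on the support, the interaction with $\bar u$ costs at most $Cs\int\|U^*\|_\infty dt=O(s)$.

We now have a perturbation of $MP_Ne_1$ with cost $O(\lambda^{-1/2})$. Its support radius and its $L^1_tL^\infty_x$ norm are bounded by a fixed power $\Lambda_1$ of $\lambda$. Choose a negative power $\ell$ of $\lambda$ with $\ell M\Lambda_1^{N+2}\le\lambda^{-1}$. Rescale the perturbation by $\ell$ and add it to the flow of Lemma 6. By (2.2), the change of background costs $O(\lambda^{-1})$.

Set $s_*=\ell s$ and $t_*=\ell^2t_{\rm end}$. Lemmas 6 and 8 give (c). All pieces except the copy of $U^*$ are tame, and that copy is controlled by Theorem 3 and Lemma 4. This gives the bounds in (a) and (b).

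It remains to remove the finitely many jumps of $\partial_tw$ and $\pi$. Near each jump, mollify in time and use a time cutoff. Since $w$ is continuous, the residuals converge boundedly almost everywhere as the mollification length tends to zero. Thus the bounds persist. Take $t_\sharp$ just after the last modified interval. ∎

## 7. Proof of Theorem 1

Choose divergence-free fields $a_k\in C_c^\infty$ such that every smooth divergence-free field is the locally uniform limit of a subsequence. This is possible by cutting off vector potentials. Choose $y_k$ so that $B(y_k,k)$ and the support of $a_k^*=a_k(\cdot-y_k)$ are disjoint from $K$.

We construct smooth solutions $(u_k,p_k)$ with forces $f_k$ on $[0,T_k)$, where $T_k$ decreases. For $t$ near $T_k$, they will have the form
$$
u_k=b_k+s_k^{-1}U\Big(\frac{x-X_k(t)}{s_k},\frac{t-T_k}{s_k^2}\Big),\tag{7.1}
$$
with $b_k$ and $X_k$ smooth up to $T_k$. Put $z_k=(X_k(T_k),T_k)$. We start with $u_0=U(x,t-1)$ and $T_0=1$.

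**The inductive step.** Suppose $u_{k-1}$ has been constructed. Take $\lambda=\lambda_k$ large, depending on all earlier choices and on $a_k^*$. Let $(w,\pi)$ be given by Proposition 10. For $\rho>0$ put
$$
\Omega=\mathcal K(0)s_{k-1}^h\rho^{-2-h},\qquad\eta=\Omega^{-1/2},\qquad\mu=\eta/\rho .
$$
Then $\mu$ is a constant multiple of $\rho^{h/2}$. Choose $\rho$ so that $\mu=\Lambda^{-100}$. For large $\lambda$,
$$
\lambda^{-C_1}\le\eta\le\mu,\qquad\text{with }C_1\text{ independent of }k.\tag{7.2}
$$
Introduce the variables
$$
\tilde t=\frac{t-T_{k-1}}{\eta^2}+2,\qquad X_k(t)=X_{k-1}(t)+\rho\,\mathsf O(\tilde t)e_1,\qquad\tilde x=\frac{x-X_k(t)}\eta .
$$
Let $T_k$ correspond to $\tilde t=t_*$, and set $s_k=\eta s_*$. Define
$$
u_k=u_{k-1}+\eta^{-1}w(\tilde x,\tilde t),\qquad p_k=p_{k-1}+\eta^{-2}\pi(\tilde x,\tilde t).
$$
Then (7.1) holds. The additional force is
$$g_k=f_k-f_{k-1}=\eta^{-3}\mathcal R_{\tilde b}(w),\qquad \tilde b=\eta(u_{k-1}-\dot X_k).$$

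We compare $\tilde b$ with $\mathsf A(\tilde t)\tilde x$ for $|\tilde x|+|\tilde t|\le\Lambda$. Put $\xi=\mu^{-1}\mathsf O(\tilde t)e_1+\tilde x$. By (2.1) and (7.1),
$$
\tilde b=\big(\mu\,\varrho(\xi)\big)^{-2-h}\,\mathsf J\xi\,\big(1+O(\mu^2\Lambda)\big)-\mu^{-1}\mathsf J\mathsf O(\tilde t)e_1+\eta(b_{k-1}-\dot X_{k-1}).
$$
The last term is $O(\mu)$ in $C^1$ when $\lambda$ is large. Taylor's formula and (2.1) give
$$
|\tilde b-\mathsf A(\tilde t)\tilde x|\le C\mu\Lambda^2,\qquad|\nabla\tilde b|\le C.\tag{7.3}
$$
Hence (2.2) and Proposition 10 yield
$$
\begin{gathered}
\int\|g_k\|_*dt\le C\lambda^{-1/2},\qquad\|g_k\|_{L^2_{t,x}}\le C\Lambda\eta^{-1/2},\\
\|u_k-u_{k-1}\|_{L^\infty_tL^2_x\cap L^2_tH^1_x}\le C\Lambda\eta^{1/2}.
\end{gathered}\tag{7.4}
$$

**Condition (F1).** Let $F_k=\nabla\Delta^{-1}g_k$, so that $g_k=\operatorname{div}F_k$. The Calderón–Zygmund and Sobolev inequalities give
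$$\|F_k\|_{BMO}\le C\|g_k\|_*,\qquad \|F_k\|_6\le C\|g_k\|_2.$$
For $0<\vartheta<1$ set $q_0=6/\vartheta$ and $1/p_0=1-\vartheta/2$. Then $2/p_0+3/q_0=2-\vartheta/2$. Interpolation between $BMO$ and $L^6$, followed by Hölder's inequality in time, gives
$$
\|F_k\|_{L^{p_0}_tL^{q_0}_x}\le C\lambda^{-(1-\vartheta)/2}(\Lambda\eta^{-1/2})^\vartheta .
$$
By (7.2), we can fix $\vartheta$, independently of $k$, so that this is at most $\lambda^{-1/4}$.

**Condition (F2).** Use $\eta$ and $\eta^2$ as the units of length and time, in the fixed frame. The new perturbation and its force are supported in a tube $\mathcal T$ of radius $\Lambda$ about $X_k$, of duration at most $2\Lambda$.

The velocity of the center of the tube is $\mu^{-1}\mathsf J\mathsf O(\tilde t)e_1+O(1)$. On each unit time interval, its component in some fixed direction is at least $c/\mu$. Therefore each point of space lies in the tube for a total time at most $C\mu\Lambda^2$. For every cylinder $Q$ of radius $r$, we obtain
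$$
|\mathcal T\cap Q|\le C\min\{\mu\Lambda^2r^3,\Lambda^4\}.\tag{7.5}
$$
By Hölder's inequality, for $0<\delta\le1/4$,
$$
\iint_Q|g_k|^{3/2}\le C\Lambda^{3/2}|\mathcal T\cap Q|^{1/4}\le C\Lambda^{5/2}\mu^{1/6}r^{1/2+\delta}.
$$
In the original units, the constant is multiplied by $\eta^{-\delta}$. By (7.2), it is then at most $\lambda^{-1}$ for some $\delta>0$ independent of $k$.

**The dissipation.** Keep the units just used, and let $r=\lambda^{-1/2}$. Consider the cylinder of radius $2r$ with top center $z_k$. It lies within a bounded distance of the circle of radius $\mu^{-1}$ about $X_{k-1}$, so $|\nabla u_{k-1}|\le C$ there. The three parts of $u_k$ contribute to the dissipation in this cylinder as follows.

- The flow $u_{k-1}$ contributes at most $Cr^5$.
- By (7.5), $w^\flat$ contributes at most $C\mu\Lambda^4r^3$.
- The whole dissipation of $w^\sharp$ is at most $Cs_*\le C\lambda^{-1}$.

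With $r_k=\eta\lambda^{-1/2}$ in the original units, we conclude that
$$
r_k^{-1}\iint_{Q(z_k,2r_k)}|\nabla u_k|^2\le C\lambda^{-1/2}.\tag{7.6}
$$

**Passage to the limit.** The $k$th perturbation is supported within parabolic distance $2\rho$ of $z_{k-1}$. This distance, its energy norm, and its two force norms all tend to zero as $\lambda_k\to\infty$. We may therefore choose the $\lambda_k$ successively so that these quantities are summable, and so that their tails after step $k$ are as small as we wish in terms of the first $k$ steps.

Then $z_k\to z=(x_0,T)$, where $0<T<T_k$. Each $u_k$ is smooth up to time $T$, and the supports of the perturbations shrink to $z$. Hence the limits $u,p,f$ satisfy (1).

The velocity belongs to the energy class, and $f$ is subcritical because $f_0$ is smooth and compactly supported. All fields have bounded support, and
$$\Delta p=\operatorname{div}f-\operatorname{div}\operatorname{div}(u\otimes u).$$
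Thus $p\in L^{3/2}$. The solution is smooth for $t<T$, so it is suitable.

*Proof of (2).* By the choice of the tails, $Q(z,r_k)\subset Q(z_k,2r_k)$, and the later perturbations have total dissipation at most $r_k\lambda_k^{-1/2}$. Thus (7.6) gives $E(z,r_k)\le\lambda_k^{-1/3}$. Since $r_k\ge\lambda_k^{-C_1-1}$, assertion (2) follows after decreasing $\delta$. The statement about $E_q$ follows from Hölder's inequality.

*Proof of (3).* With the parameters of step $k$ and coordinates centered at $X_{k-1}(t)$, consider the region
$$2\rho\le\varrho\le3\rho,\qquad |x_3|\le\rho,\qquad T-c\rho^2<t<T.$$
It lies in $Q(z,5\rho)$ and misses all perturbations from step $k$ on. By (2.1), we have $|u|\ge c\,\Omega\rho$ and $|\nabla u|\ge c\,\Omega$ there. Since $\Omega\rho^2=\mu^{-2}\to\infty$, assertion (3) follows.

*Proof of (4).* By the choice of the tails, $T$ corresponds to a time in $(t_\sharp,t_*)$ at step $k$. Put $x_k=X_k(T)+s_ky_k$. The later perturbations miss $B(x_k,ks_k)$, because they are concentrated near $z_k$. Proposition 10(c) and (7.3) give
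$$
s_k\big(u(x_k+s_ky,T)-\dot X_k(T)\big)=a_k(y)+O(\lambda_k^{-1})\qquad\text{for }|y|<k .
$$
Since $x_k\to x_0$ and $s_k\to0$, the choice of the $a_k$ gives (4). ∎

## 8. Proof of Theorem 2

We suppress $z$ and set
$$
\mathcal A(r)=r^{-1}\sup_t\int_{B(r)}|u|^2,\qquad\mathcal C(r)=r^{-2}\iint_{Q(r)}|u|^3,
$$
$$
\mathcal D(r)=r^{-2}\iint_{Q(r)}|p-\langle p\rangle_{B(r)}|^{3/2},\qquad\mathcal G(r)=r^{-1/2}\iint_{Q(r)}|f|^{3/2}.
$$
Let $X=\mathcal C+\mathcal D$. By (F2), $\mathcal G(r)\to0$. For $0<\theta\le1/4$ we have
$$
\begin{aligned}
(\mathcal A+E)(r/2)&\le C(X^{2/3}+X+\mathcal G)(r),&&(8.1)\\
X(\theta r)&\le C\theta X(r)+C\theta^{-2}(\mathcal A^{1/2}E+\mathcal G)(r),&&(8.2)\\
(\mathcal A+E)(\theta r)&\le C\theta^2\mathcal A(r)+C\theta^{-2}(X+\mathcal G)(r),&&(8.3)\\
\mathcal D(\theta r)&\le C\theta\mathcal D(r)+C\theta^{-2}(\mathcal C+\mathcal G)(r),&&(8.4)
\end{aligned}
$$
and $\mathcal C\le C(\mathcal A+E)^{3/2}$.

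For $f=0$, (8.1), (8.2) and (8.4) are the local energy, pressure and interpolation inequalities of [CWY, Sections 3–5]. Inequality (8.3) follows by testing the local energy inequality with a cut-off backward heat kernel, as in [CKN]. The force adds two terms:

- the work $r^{-1}\iint|f||u|\le\mathcal G^{2/3}\mathcal C^{1/3}$;
- the pressure $\Delta^{-1}\operatorname{div}(f\mathbf 1_{B(r)})$, whose $L^{3/2}(B(r))$ norm is at most $Cr\|f\|_{L^{3/2}(B(r))}$.

These account for the occurrences of $\mathcal G$.

Let $m=1+\overline E<\infty$. For small $r$, (8.1), (8.2) and Young's inequality give
$$
(\mathcal A+X)(\theta r)\le C\theta(\mathcal A+X)(r)+C\theta^{-5}m^2\qquad(\theta\le1/8).
$$
Iteration shows that $\limsup(\mathcal A+X)\le Cm^2$.

Choose $r_n\to0$ with $E(r_n)\to\underline E$, and apply (8.2) with $\theta=\epsilon^{1/3}m^{-2}$. Since $m^5\underline E<\epsilon$, we get $X(\theta r_n)\le C\epsilon^{1/3}$ for large $n$. By (8.1), $\mathcal A+E+\mathcal D\le C\epsilon^{2/9}$ along a sequence of radii tending to zero.

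Finally, fix a small absolute $\theta$ and put $Y=\mathcal A+E+\theta^{-3}\mathcal D$. By (8.3) and (8.4),
$$
Y(\theta r)\le\tfrac14Y(r)+C\theta^{-5}\big(Y(r)^{3/2}+\mathcal G(r)\big).
$$
If $\epsilon$ is small, iteration from one of the radii just found gives $Y(r)\to0$. Hence $E(r)\to0$ and $\mathcal C(r)\to0$. ∎
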